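# A short proof that finite simple groups are determined by their character degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tong-Viet proved that a finite group with the same character degrees as a nonabelian simple group $H$, counted with multiplicity, is isomorphic to $H$. We give a short proof. Its main step is an elementary simplicity criterion, proved without the classification of finite simple groups, that applies to all groups of Lie type at once.

## 1. Introduction

Groups are finite and characters are complex. Let $X_1(G)$ be the multiset of degrees of the irreducible characters of $G$.

**Theorem** (Tong-Viet [T3, Theorem 1.1]). *Let $H$ be a nonabelian simple group and let $G$ be a finite group with $X_1(G)=X_1(H)$. Then $G\cong H$.*

Equivalently, $\mathbb CG\cong\mathbb CH$ implies $G\cong H$.

### Previous work

The known proof occupies three papers: [T1] for alternating and sporadic groups, [T2] for exceptional groups, and [T3] for classical groups. It also uses work of Huppert and Wakefield on groups of small rank. Kimmerle had sketched the alternating and sporadic cases, and Nagl had worked out the alternating case (see [T3]).

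The method is to take a simple quotient of $G$ and compare it with $H$, family by family. The classical case alone uses:

- the Malle–Zalesskii classification of prime power degrees;
- Guralnick's classification of subgroups of prime power index;
- the Tiep–Zalesskii lists of small degrees and Seitz's bounds for the largest degree;
- the extension theorems of Bianchi, Chillag, Lewis and Pacifici.

The theorem was later extended to quasisimple groups [N, BNOT]. The treatment of classical groups in [N] adapts the same case analysis. The 2026 survey [V] still refers to [T1, T2, T3] for the theorem, and I know of no simpler proof. Huppert's conjecture would imply the theorem, but Wang and Zheng have announced a counterexample to that conjecture (see [BY, §3]).

### What is new

1. **A simplicity criterion** (Proposition 2). Three conditions on $X_1(G)$ force $G$ to be simple. The proof uses only Sylow's theorem and textbook character theory, and it never identifies a composition factor.
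2. **One proof for all groups of Lie type** (Section 3). This replaces both [T2] and [T3], includes the small ranks, and uses none of the results in the list above.
3. **A direct proof for $A_n$, $n\ge 11$** (Section 4). The smallest degrees suffice to reconstruct the action on $n$ points.

The remaining thirty groups are a short check in the Atlas [A] (Section 5). A reader willing to quote [T1], as [T3] does, can stop after Section 3. The last two sections are included so that no result of [T1, T2, T3] is assumed.

I keep three ideas from [T3]: the isolation of the Steinberg degree, the use of defect zero characters to exclude abelian normal subgroups, and the final comparison of simple groups of equal order.

### Notation

Write $d(G)$ for the least degree of a nontrivial irreducible character of $G$. The permutation character on cosets shows that

$$|G:K|>d(G)\quad\text{for every proper subgroup }K<G. \tag{1}$$

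Under the hypothesis of the Theorem, $d(G)=d(H)$. Also $|G|=|H|$, since the order is the sum of the squares of the degrees, and $G$ is perfect, since it has only one linear character. Numbered references to [I] are to Isaacs' textbook.

## 2. A simplicity criterion

We need an extension lemma of a familiar kind. For Steinberg characters it is due to Schmid and Feit (see [F]).

**Lemma 1.** *Let $N$ be a perfect normal subgroup of a group $I$, and let $p$ be a prime. Every $I$-invariant $\theta\in\operatorname{Irr}(N)$ of degree $|N|_p$ extends to $I$.*

*Proof.* By [I, 11.31], it suffices to extend $\theta$ to $NR$ for each prime $r$ and each Sylow $r$-subgroup $R$ of $I$. If $r\ne p$, this is possible by [I, 6.28], since $r\nmid\theta(1)$ and $\det\theta=1$.

Let $r=p$ and $P=R\cap N$. As $\theta$ has $p$-defect zero, it vanishes on $P\setminus\{1\}$ [I, 8.17]. Hence $\theta$ occurs in $(1_P)^N$ with multiplicity $\theta(1)/|P|=1$. Now $(1_P)^N$ is the restriction to $N$ of $(1_R)^{NR}$. So some $\eta\in\operatorname{Irr}(NR)$ has $[\eta_N,\theta]=1$. Since $\theta$ is invariant, $\eta_N=\theta$. ∎

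**Proposition 2.** *Let $G$ be a finite group and $p$ a prime with $m=|G|_p>1$. Suppose that:*

* **(a)** *some $\chi\in\operatorname{Irr}(G)$ has degree $m$, and no irreducible character other than $1_G$ and $\chi$ has degree dividing $m$ or divisible by $m$;*
* **(b)** *for every prime $r$, some irreducible character has degree divisible by $|G|_r$;*
* **(c)** $|G|\le 5\,d(G)\,m^2$.

*Then $G$ is simple.*

*Proof.* By (a), $G$ has only one linear character, so it is perfect. Let $N$ be a minimal normal subgroup. If $N$ were abelian, every degree would divide $|G:N|$ by Itô's theorem [I, 6.15], contrary to (b). So $N$ is perfect.

Let $\theta$ be an irreducible constituent of $\chi_N$. Then $\theta(1)$ divides $m$, and $m/\theta(1)$ divides $|G:N|$ [I, 11.29]. Therefore $\theta(1)=|N|_p$.

We claim that $\theta\neq1_N$. Since $|N|>12$, the group $N$ has a Sylow subgroup of order at least $5$. This subgroup is not normal in $G$, and it has at most $|N|/5$ conjugates in $G$. By (1), $|N|>5d(G)$, and so $|G:N|<m^2$ by (c). Thus $\chi$ is not a character of $G/N$, which proves the claim.

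Let $I$ be the inertia group of $\theta$. By Lemma 1, $\theta$ has an extension $\eta$ to $I$. By the theorems of Clifford and Gallagher [I, 6.11, 6.17], the irreducible characters of $G$ over $\theta$ are the distinct characters

$$(\eta\beta)^G,\qquad \beta\in\operatorname{Irr}(I/N).$$

None is trivial, and each has degree divisible by $\eta^G(1)$. One of them is $\chi$, so $\eta^G(1)$ divides $m$, and (a) gives $\eta^G=\chi$. Now all of them have degree divisible by $m$, so by (a) there is only one.

Hence $I=N$, and $|G:N|$ divides $\eta^G(1)=m$. The perfect group $G/N$ is thus a $p$-group, so $N=G$. ∎

## 3. Groups of Lie type

Let $H$ be simple of Lie type in characteristic $p$. We regard $A_5$, $A_6$, $A_8$, $G_2(2)'$ and ${}^2G_2(3)'$ as $L_2(5)$, $L_2(9)$, $L_4(2)$, $U_3(3)$ and $L_2(8)$. We count the Tits group as sporadic.

Let $\ell$ be the rank of the ambient algebraic group, $\nu$ its number of positive roots, and $q$ the usual field parameter. For Suzuki and Ree groups, this means that the field has $q^2$ elements. The order formulas give

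$$|H|_p=q^{\nu},\qquad |H|<q^{2\nu+\ell}. \tag{2}$$

We use four standard results.

* **Blocks** ([Hu]; [CE, Theorem 6.18]). The Steinberg character, of degree $|H|_p$, is the only irreducible character of $H$ outside the principal $p$-block.
* **Defect zero** ([M], [W]). For every prime $r$, the group $H$ has an irreducible character of degree divisible by $|H|_r$.
* **The Landazuri–Seitz bounds** ([LS]; [KL, Table 5.3.A]). Each lower bound for $d(H)$ in that table is at least $(q^\ell-1)/2$, except for the bounds $3,4,6$ for $L_2(9)$, $L_3(4)$, $U_4(3)$. So in every case $d(H)\ge q^\ell/5$. The table also gives $d(\Omega_{2n+1}(q))\ge q^n$ for $q$ odd and $n\ge3$.
* **Equal orders** ([KLST, Theorem 5.1]). The only pairs of nonisomorphic simple groups of equal order are $\{A_8,L_3(4)\}$ and $\{PSp_{2n}(q),\Omega_{2n+1}(q)\}$ with $q$ odd and $n\ge3$.

Only the last of these depends on the classification.

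*Proof of the Theorem for $H$ of Lie type.* We check that $H$ satisfies the hypotheses of Proposition 2, with $m=|H|_p$. Condition (b) is the defect zero theorem. Condition (c) follows from (2), since $|H|<q^\ell m^2\le5d(H)m^2$.

For (a) we use an argument of Brauer and Tuan [BT]. Let $\psi\ne1_H$ be irreducible, with degree dividing $m$ or divisible by $m$. Choose $z\ne1$ in the centre of a Sylow $p$-subgroup. Its class size $h$ is prime to $p$. Then $\psi(z)=0$. In the first case this follows from Burnside's theorem [I, 3.8] and the simplicity of $H$. In the second case it follows from [I, 8.17].

On the class sum of $z$, the central characters of $\psi$ and $1_H$ therefore take the values $0$ and $h$. These differ modulo $p$. So $\psi$ lies outside the principal block and is the Steinberg character. This proves (a).

Conditions (a)–(c) depend only on $X_1$. They therefore hold for $G$, and **$G$ is simple**.

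Since $|G|=|H|$ and $d(G)=d(H)$, it remains to see that $d$ separates the pairs of equal order. We have $d(A_8)=7$ and $d(L_3(4))=20$. For $q$ odd and $n\geq 3$, the perfect group $Sp_{2n}(q)$ has irreducible Weil representations of degrees $(q^n\pm1)/2$. In the one of odd degree, the central involution acts as a scalar $\pm1$ of determinant $1$, hence trivially. So

$$d(PSp_{2n}(q))\le (q^n+1)/2<q^n\le d(\Omega_{2n+1}(q)).$$

Hence $G\cong H$. ∎

## 4. Alternating groups of degree at least 11

Let $H=A_n$ with $n\ge11$. Put $d=n-1$ and $b=\binom d2$, so that $\binom n2=b+d$.

Rasala [R] showed that for $n\ge15$, every irreducible character of $S_n$ has degree at least $n(n-1)(n-5)/6$, except those labelled by $(n)$, $(n-1,1)$, $(n-2,2)$, $(n-2,1,1)$ and their conjugates. Half of this bound exceeds $\binom n2$. So $A_n$ has exactly four irreducible characters of degree at most $b+d$, and their degrees are $1,d,b-1,b$. The character tables show the same for $n=11,12,13,14$, where the next degrees are $110,132,208,273$.

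Let $1,\chi,\alpha,\beta$ be the irreducible characters of $G$ of degrees $1,d,b-1,b$. As the only one of its degree, $\chi$ is rational valued.

We now recover a permutation action from $\chi^2$. The argument is in the spirit of Larsen's alternative [GT]. The product used in Step 2 is the one Harada [Ha] studied on deleted permutation modules.

**Step 1. $S^2\chi=1+\chi+\alpha$ and $\Lambda^2\chi=\beta$.**

The characters $S^2\chi$ and $\Lambda^2\chi$ have degrees $b+d$ and $b$. Each is therefore a sum of copies of $1,\chi,\alpha,\beta$. Since $2(b-1)>b+d$, each has at most one summand from $\{\alpha,\beta\}$. One of them, $\sigma$, contains $1$ exactly once. The other, $\tau$, does not contain $1$.

Modulo $d$, both degrees are congruent to $b$. Moreover $b\equiv0$ if $d$ is odd, and $b\equiv d/2$ if $d$ is even. It follows that $\sigma$ contains $\alpha$. It also follows that $\tau$ contains $\beta$, unless $d$ is odd and $\tau$ is a multiple of $\chi$.

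Suppose the latter. Then, for one choice of sign,

$$\chi(g)^2\pm\chi(g^2)=(d\pm1)\chi(g)\qquad\text{for all }g.$$

Take a prime $r$ dividing the odd number $d-2$. It divides $\alpha(1)=(d+1)(d-2)/2$, and $\alpha$ is a character of $G/\ker\chi$. So $G/\ker\chi$ has an element $g$ of order $r$. Rationality gives $\chi(g^2)=\chi(g)$, so $\chi(g)^2=d\chi(g)$ and hence $\chi(g)=0$. But $\chi(g)\equiv d\equiv2\pmod r$, a contradiction.

Comparing degrees now gives $\chi^2=1+\chi+\alpha+\beta$. The character $\chi^2=\chi\bar\chi$ is afforded by a real representation, on Hermitian matrices, and contains $\chi$ once. So $\chi$ is also afforded by a real representation [I, 10.2]. Hence $\sigma=S^2\chi$, and Step 1 follows.

**Step 2. $1+\chi$ is a permutation character.**

Let $V$ be a $\mathbb CG$-module affording $\chi$. By Step 1, $V$ has a nondegenerate invariant symmetric form $(x,y)$ and a nonzero equivariant commutative bilinear product $xy$. Since $[\chi^3,1]=1$, the form $(xy,z)$ spans the space of invariant trilinear forms. The group $S_3$ acts on this line by permuting the arguments, and one transposition acts trivially. So $(xy,z)$ is symmetric in all three arguments.

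The operators $L_x:z\mapsto xz$ are thus self-adjoint. Hence $x\wedge y\mapsto[L_x,L_y]$ is a $G$-map from $\Lambda^2V$ to $\mathfrak{so}(V)$. As $\Lambda^2V$ is irreducible, this map is a scalar multiple of the standard isomorphism. That is, for some $c\in\mathbb C$,

$$x(yz)-y(xz)=c\big((x,z)y-(y,z)x\big). \tag{3}$$

Make $A=\mathbb C1\oplus V$ a commutative algebra with identity $1$ by setting $x*y=xy+c(x,y)1$ for $x,y\in V$. Then $G$ acts on $A$ by automorphisms, and

$$x*(y*z)=x(yz)+c(y,z)x+c(x,yz)1 .$$

This expression is symmetric in $y,z$, and by (3) it is symmetric in $x,y$. So $A$ is associative.

The radical of $A$ is a $G$-submodule not containing $1$, so it is $0$ or $V$. If it were $V$, then $V*V$ would be a nonzero submodule of $V$. It would then equal $V$, contradicting nilpotence. So $A$ is semisimple and $A\cong\mathbb C^n$. The group $G$ permutes its $n$ primitive idempotents, with character $\pi=1+\chi$.

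**Step 3. $G\cong A_n$.**

We have $\pi^2=2\cdot1+3\chi+\alpha+\beta$. So $G$ has $[\pi^2,\pi^2]=15$ orbits on ordered quadruples of points. There are already $15$ patterns of equalities among four entries, so the action is $4$-transitive.

A $4$-transitive group of degree $n$ contains $A_n$ or is one of $M_{11},M_{12},M_{23},M_{24}$ in its natural action [C, Theorem 4.11]. These Mathieu groups have irreducible characters of degrees $16,16,45,45$ respectively. Each of these lies strictly between $d$ and $b-1$, so it is not a degree of $G$. The image of $G$ therefore contains $A_n$. Since $|G|=|A_n|$, we get $G\cong A_n$. ∎

## 5. The remaining thirty groups

By the classification, $H$ is now one of the groups below, listed by increasing order. All numerical data in this section can be read from [A].

| $H$ | $d(H)$ | $H$ | $d(H)$ | $H$ | $d(H)$ |
|---|---|---|---|---|---|
| $A_7$ | 6 | $HS$ | 22 | $Fi_{22}$ | 78 |
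| $M_{11}$ | 10 | $J_3$ | 85 | $HN$ | 133 |
| $M_{12}$ | 11 | $M_{24}$ | 23 | $Ly$ | 2480 |
| $J_1$ | 56 | $McL$ | 22 | $Th$ | 248 |
| $A_9$ | 8 | $He$ | 51 | $Fi_{23}$ | 782 |
| $M_{22}$ | 21 | $Ru$ | 378 | $Co_1$ | 276 |
| $J_2$ | 14 | $Suz$ | 143 | $J_4$ | 1333 |
| $A_{10}$ | 9 | $O'N$ | 10944 | $Fi_{24}'$ | 8671 |
| $M_{23}$ | 22 | $Co_3$ | 23 | $B$ | 4371 |
| ${}^2F_4(2)'$ | 26 | $Co_2$ | 23 | $M$ | 196883 |

As in [T1], take a nonabelian simple quotient $S$ of the perfect group $G$. Then $|S|$ divides $|H|$, and every degree of $S$ is a degree of $H$. Since $|G|=|H|$, it suffices to show that $S\cong H$.

**$S$ is not of Lie type.** Otherwise its Steinberg degree $t$ is a prime power degree of $H$. The possibilities are:

- $8$ or $27$ for $A_9$, and $9$ for $A_{10}$;
- $11$ or $16$ for $M_{11}$ and $M_{12}$;
- $23$ for $M_{24}$, $Co_3$ and $Co_2$;
- $27$ or $2^{11}$ for ${}^2F_4(2)'$.

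So $S$ is $L_2(t)$, $L_3(2)$, $U_3(3)$ or $L_3(3)$. The last three have a prime degree $7$ or $13$, which is not in this list. The group $L_2(t)$ has both degrees $t-1$ and $t+1$, and in no listed case does $H$ have both.

**If $S=A_k$, then $S\cong H$.** Since $k-1$ is a degree of $S$, we have $|H|\ge|S|\ge(d(H)+1)!/2$. This inequality fails for every sporadic $H$. For alternating $H$ it forces $S\cong H$.

**If $S$ is sporadic, then $S\cong H$.** Otherwise, the conditions that $|S|$ divides $|H|$ and $d(S)\ge d(H)$ leave only the pairs

$$(S,H)=(J_2,A_{10}),\quad (M_{24},Co_3),\quad (M_{24},Co_2),\quad (Suz,Fi_{22}).$$

In these cases $S$ has the degree $14$, $45$, $45$, $143$ respectively, and $H$ does not.

This completes the proof of the Theorem. ∎

## References

- [A] J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, *Atlas of Finite Groups*, Clarendon Press, 1985.
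- [BNOT] C. Bessenrodt, H. N. Nguyen, J. B. Olsson, H. P. Tong-Viet, Complex group algebras of the double covers of the symmetric and alternating groups, *Algebra Number Theory* 9 (2015), 601–628.
- [BT] R. Brauer, H.-F. Tuan, On simple groups of finite order I, *Bull. Amer. Math. Soc.* 51 (1945), 756–766.
- [BY] F. Bian, Y. Yang, Almost simple groups with identical character degree multisets, arXiv:2612.04755.
- [C] P. J. Cameron, *Permutation Groups*, Cambridge University Press, 1999.
- [CE] M. Cabanes, M. Enguehard, *Representation Theory of Finite Reductive Groups*, Cambridge University Press, 2004.
- [F] W. Feit, Extending Steinberg characters, *Contemp. Math.* 153 (1993), 1–9.
- [GT] R. M. Guralnick, P. H. Tiep, Decompositions of small tensor powers and Larsen's conjecture, *Represent. Theory* 9 (2005), 138–208.
- [Ha] K. Harada, On a commutative nonassociative algebra associated with a multiply transitive group, *J. Fac. Sci. Univ. Tokyo Sect. IA* 28 (1981), 843–849.
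- [Hu] J. E. Humphreys, Defect groups for finite groups of Lie type, *Math. Z.* 119 (1971), 149–152.
- [I] I. M. Isaacs, *Character Theory of Finite Groups*, Academic Press, 1976.
- [KL] P. Kleidman, M. Liebeck, *The Subgroup Structure of the Finite Classical Groups*, Cambridge University Press, 1990.
- [KLST] W. Kimmerle, R. Lyons, R. Sandling, D. N. Teague, Composition factors from the group ring and Artin's theorem on orders of simple groups, *Proc. London Math. Soc.* (3) 60 (1990), 89–122.
- [LS] V. Landazuri, G. M. Seitz, On the minimal degrees of projective representations of the finite Chevalley groups, *J. Algebra* 32 (1974), 418–443.
- [M] G. O. Michler, A finite simple group of Lie type has $p$-blocks with different defects, $p\ne2$, *J. Algebra* 104 (1986), 220–230.
- [N] H. N. Nguyen, Quasisimple classical groups and their complex group algebras, arXiv:1108.2896.
- [R] R. Rasala, On the minimal degrees of characters of $S_n$, *J. Algebra* 45 (1977), 132–181.
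- [T1] H. P. Tong-Viet, Alternating and sporadic simple groups are determined by their character degrees, *Algebr. Represent. Theory* 15 (2012), 379–389.
- [T2] H. P. Tong-Viet, Simple exceptional groups of Lie type are determined by their character degrees, arXiv:1102.4427.
- [T3] H. P. Tong-Viet, Simple classical groups of Lie type are determined by their character degrees, *J. Algebra* 357 (2012), 61–68; arXiv:1105.4260.
- [V] A. V. Vasil'ev, Arithmetic invariants for finite simple and related groups, *Algebra Logic* 65 (2026), 21–29; arXiv:2608.12783.
- [W] W. Willems, Blocks of defect zero in finite simple groups of Lie type, *J. Algebra* 113 (1988), 511–522.
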